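\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red,urlcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\dA}{\,dA}
\newcommand{\bpartial}{\overline\partial}

\title[A short proof for the planar Calder\'on problem]{A short proof of uniqueness in the planar Calder\'on problem for $L^p$ potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short and elementary proof of the recent theorem of Feizmohammadi and of C\^arstea and Wang that a complex potential in $L^p$, $p>1$, on a bounded planar Lipschitz domain is determined by its Dirichlet-to-Neumann map. We regard Bukhgeim's solutions as functions of the centre of their phase and measure them in a submultiplicative norm adapted to averaging over that centre. One qualitative operator estimate, proved by Young's inequality, Fourier inversion and density, then both constructs the solutions and removes the whole error term. The argument also covers potentials in $L\log L$.
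\end{abstract}

\maketitle

\section{Introduction}

Consider the Dirichlet problem
\begin{equation}\label{bvp}
\begin{cases}
(-\Delta+q)u=0 & \text{in }\Omega,\\
u=f & \text{on }\partial\Omega,
\end{cases}
\end{equation}
where $\Omega\subset\R^2$ is a bounded Lipschitz domain and $q\in L^p(\Omega;\C)$ with $p>1$. Multiplication by $q$ is compact from $H^1(\Omega)$ to its dual, because $H^1(\Omega)$ embeds compactly in $L^s(\Omega)$ for all finite $s$. Hence, if zero is not a Dirichlet eigenvalue, each $f\in H^{1/2}(\partial\Omega)$ gives exactly one weak solution $u\in H^1(\Omega)$. The Dirichlet-to-Neumann (DN) map $\Lambda_q:H^{1/2}(\partial\Omega)\to H^{-1/2}(\partial\Omega)$ is then given by
\begin{equation}\label{dn_map}
\langle\Lambda_qf,w|_{\partial\Omega}\rangle=\int_\Omega(\nabla u\cdot\nabla w+quw)\dA,
\qquad w\in H^1(\Omega).
\end{equation}
Here the pairing is bilinear and $dA$ is Lebesgue measure. The purpose of this paper is to give a simple proof of the following result.

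\begin{theorem}[{\cite[Theorem~1.1]{F26}; see also \cite{CW26}}]\label{main_thm}
Let $\Omega\subset\R^2$ be a bounded Lipschitz domain, let $p>1$, and let $q_1,q_2\in L^p(\Omega;\C)$. Suppose that neither $-\Delta+q_1$ nor $-\Delta+q_2$ has zero as a Dirichlet eigenvalue. If $\Lambda_{q_1}=\Lambda_{q_2}$, then $q_1=q_2$.
\end{theorem}

The proof uses only textbook analysis and quotes no result on inverse problems. It extends with little change to the Kato class, which contains $L\log L$; see Remark~\ref{rem_kato}.

\subsection{Previous literature}

The problem goes back to Calder\'on \cite{C80}. Sylvester and Uhlmann \cite{SU87} solved it for smooth coefficients in dimensions three and higher, by means of complex geometric optics (CGO) solutions. In the plane, Nachman \cite{N96} used the d-bar method to treat the $L^p$ potentials that come from conductivities, and Isakov and Nachman \cite{IN95} treated real $L^p$ potentials under a spectral positivity condition. For the conductivity equation itself, Astala and P\"aiv\"arinta \cite{AP06} reached bounded measurable coefficients.

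General planar potentials became accessible when Bukhgeim \cite{B08} introduced CGO solutions with a quadratic phase. His method gave uniqueness for $p>2$ in the work of Bl\aa sten, Imanuvilov and Yamamoto \cite{IY12,BIY15}, and for $p>4/3$ in that of Bl\aa sten, Tzou and Wang \cite{BTW20}. These arguments pass to the limit in $L^2$ with respect to the centre of the phase. Astala, Faraco and Rogers \cite{AFR16} studied pointwise convergence of the resulting reconstruction formula, and Tejero \cite{T19} showed that averaged versions of it require less regularity.

The full range $p>1$ was reached in two independent papers. Feizmohammadi \cite{F26} starts from Nachman's theory of Faddeev solutions at large frequencies. He derives a pointwise bound for a primitive of $q_1-q_2$ from a matrix similarity principle, and concludes by a Carleman estimate for Hilbert space valued functions. C\^arstea and Wang \cite{CW26}, who state the theorem for smooth domains, insert Bukhgeim's solutions in Alessandrini's identity and integrate against a test function of the centre. They discard the tails of the Neumann series by power decay estimates for oscillatory Cauchy transforms. The remaining terms are treated order by order, using bounds for the densities of their kernels, a Riemann--Lebesgue lemma for quadratic phases, and a duality argument.

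Our proof is closest to \cite{CW26}. From that paper come the plan of testing in the centre and the observation that the quadratic terms in the centre cancel in pairs. Young's inequality for two truncated Cauchy kernels and a density argument of Riemann--Lebesgue type also appear there. What we add is the norm of Section~\ref{sec_norm} and the estimate of Proposition~\ref{prop_fundamental} in that norm. They replace the decay estimates for Cauchy transforms, the splitting of the series, and the entire analysis of its individual terms.

\subsection{Outline of the main ideas}

Write $\phi(x+\ii y)=xy$ and $E(z,a)=e^{\ii\tau\phi(z-a)}$, where $\tau$ is large and $a\in\C$ is the centre. Bukhgeim's solutions for $q_1$ and $q_2$ have product $Em_1m_2$, with amplitudes $m_j$ close to $1$. Equality of the DN maps gives
$$
\frac{\tau}{2\pi}\int_\Omega(q_1-q_2)E\dA(z)
=-\frac{\tau}{2\pi}\int_\Omega(q_1-q_2)E\,(m_1m_2-1)\dA(z).
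$$
The left side tends to $q_1-q_2$ as a distribution in $a$. The difficulty is the factor $\tau$ on the right.

Integrating $E$ against a test function of $a$ produces a compensating factor $\tau^{-1}$. This gain survives if $E$ is first multiplied by a function
\begin{equation}\label{chirp}
a\longmapsto e^{\ii(t\phi(a)+\ell(a))},
\qquad t\geq0,\quad \ell:\R^2\to\R\text{ affine}.
\end{equation}
Such functions are closed under multiplication. We use a submultiplicative norm in which they have size one, and in which every function of bounded size preserves the gain. It is then enough to show that $m_j\to1$ in this norm, at any rate whatsoever.

The amplitudes solve an equation $m=1+Tm$, where the kernel of $T$ contains one factor $E$, one factor $\overline E$, and two Cauchy kernels. The product of the two exponentials has the form \eqref{chirp} with $t=0$, so $T$ is bounded uniformly in $\tau$. If the Cauchy kernels were smooth, we could instead integrate out $\overline E$. This would gain $\tau^{-1}$ and leave functions of the form \eqref{chirp} with $t=\tau$. By density, the norm of $T$ tends to zero.

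\subsection{Organization of the paper}

Section~\ref{sec_prelim} contains two classical identities and the definition of the norm. We estimate $T$ in Section~\ref{sec_fundamental}, construct the solutions in Section~\ref{sec_cgo}, and deduce Theorem~\ref{main_thm} in Section~\ref{sec_proof}.

\section{Preliminaries}\label{sec_prelim}

We write points of the plane as $z=x+\ii y$, with $\partial=(\partial_x-\ii\partial_y)/2$ and $\bpartial=(\partial_x+\ii\partial_y)/2$. Thus $\Delta=4\partial\bpartial$, and $\bpartial$ and $\partial$ have the fundamental solutions $1/(\pi z)$ and $1/(\pi\overline z)$. The real scalar product is denoted by $\xi\cdot z$, and integrals are over $\C$ unless a domain is shown. Potentials are extended by zero, and elements of Lebesgue spaces are represented by Borel functions. Lowering $p$ if necessary, we take $1<p<2$. For $\tau>0$, set
$$
\phi(z)=xy=\frac{z^2-\overline z^2}{4\ii},
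\qquad E(z,a)=e^{\ii\tau\phi(z-a)}.
$$
Note that $\phi(z-a)-\phi(a)$ is a real affine function of $a$ for each fixed $z$.

\subsection{Two classical identities}

The first is Alessandrini's identity \cite{A88}.

\begin{lemma}\label{lem_aless}
Let $q_1,q_2$ be as in Theorem~\ref{main_thm}, with $\Lambda_{q_1}=\Lambda_{q_2}$. If $u_j\in H^1(\Omega)$ and $\Delta u_j=q_ju_j$ in $\mathcal D'(\Omega)$ for $j=1,2$, then
$$
\int_\Omega(q_1-q_2)u_1u_2\dA=0.
$$
\end{lemma}

\begin{proof}
Let $f_j$ be the trace of $u_j$. Since $C_c^\infty(\Omega)$ is dense in $H^1_0(\Omega)$, the function $u_j$ is the weak solution with data $f_j$. By \eqref{dn_map}, the integral equals $\langle\Lambda_{q_1}f_1,f_2\rangle-\langle\Lambda_{q_2}f_2,f_1\rangle$. This vanishes because $\Lambda_{q_2}$ is symmetric, as one sees by choosing $w$ in \eqref{dn_map} to be a solution.
\end{proof}

The second is the Fresnel formula. We normalize the Fourier transform by $\widehat f(\xi)=(2\pi)^{-2}\int e^{-\ii\xi\cdot z}f(z)\dA(z)$, so that $f(z)=\int e^{\ii\xi\cdot z}\widehat f(\xi)\dA(\xi)$ and $\widehat{fg}=\widehat f*\widehat g$.

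\begin{lemma}\label{lem_fresnel}
For $f\in C_c^\infty(\C)$, $t\in\R\setminus\{0\}$ and $a\in\C$,
\begin{equation}\label{fresnel}
\int e^{\ii t\phi(z-a)}f(z)\dA(z)
=\frac{2\pi}{|t|}\int e^{\ii\xi\cdot a-\ii\phi(\xi)/t}\,\widehat f(\xi)\dA(\xi).
\end{equation}
\end{lemma}

\begin{proof}
After translating $f$ we may take $a=0$. Fourier inversion in the second variable gives
$$
\int_\R e^{\ii txy}f(x,y)\,dx=2\pi\int_\R e^{\ii\xi_2y}\,\widehat f(-ty,\xi_2)\,d\xi_2.
$$
Now integrate in $y$ and substitute $\xi_1=-ty$.
\end{proof}

\subsection{A norm for functions of the centre}\label{sec_norm}

For $h\in L^1(\C)$, put
$$
[h]_\tau=\sup_{t\geq\tau,\ \ell}\left|\int e^{\ii(t\phi(a)+\ell(a))}h(a)\dA(a)\right|,
$$
where $\ell$ ranges over the real affine functions on $\R^2$. For a Borel function $g$ on $\C$, let $\|g\|_\tau$ be the least constant $M$ such that
\begin{equation}\label{norm_def}
\sup_\C|g|\leq M
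\qquad\text{and}\qquad
[gh]_\tau\leq M[h]_\tau\quad\text{for all }h\in L^1(\C).
\end{equation}
If there is no such constant, we set $\|g\|_\tau=\infty$.

\begin{lemma}\label{lem_norm}
The following hold for every $\tau>0$.
\begin{enumerate}
\item[(i)] If $g_1,g_2$ have finite norm, then $\|g_1g_2\|_\tau\leq\|g_1\|_\tau\|g_2\|_\tau$.
\item[(ii)] Every function of the form \eqref{chirp} has norm $1$.
\item[(iii)] Let $(S,\nu)$ be a $\sigma$-finite measure space and let $g$ be jointly measurable on $S\times\C$. If $\|g(s,\cdot)\|_\tau\leq M(s)$ with $M\in L^1(\nu)$, then
$$
\left\|\int_Sg(s,\cdot)\,d\nu(s)\right\|_\tau\leq\int_SM\,d\nu.
$$
In particular, the triangle inequality holds for sums and series.
\item[(iv)] If $\|g\|_\tau<\infty$, $\psi\in C_c^\infty(\C)$ and $z\in\C$, then
$$
\left|\frac{\tau}{2\pi}\int E(z,a)g(a)\psi(a)\dA(a)\right|\leq\|g\|_\tau\|\widehat\psi\|_{L^1}.
$$
\end{enumerate}
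\end{lemma}

\begin{proof}
For (i), apply \eqref{norm_def} twice. For (ii), note that multiplication by a function \eqref{chirp} maps the family of exponentials defining $[\,\cdot\,]_\tau$ into itself.

In (iii), the uniform bound follows from $|g(s,a)|\leq M(s)$. Moreover,
$$
\left|\int e^{\ii(t\phi(a)+\ell(a))}g(s,a)h(a)\dA(a)\right|\leq M(s)[h]_\tau,
\qquad t\geq\tau.
$$
Integrate in $s$, use Fubini's theorem, and take the supremum over $t$ and $\ell$.

For (iv), formula \eqref{fresnel} with $f=e^{\ii\ell}\psi$ and $a=0$ gives $[\psi]_\tau\leq2\pi\tau^{-1}\|\widehat\psi\|_{L^1}$, since $|\widehat f|$ is a translate of $|\widehat\psi|$. The function $E(z,\cdot)$ is one of the exponentials defining $[\,\cdot\,]_\tau$. Hence the integral in (iv) has modulus at most $[g\psi]_\tau\leq\|g\|_\tau[\psi]_\tau$.
\end{proof}

\section{Fundamental operator estimate}\label{sec_fundamental}

Let $X_\tau$ be the normed algebra of Borel functions $F(z,a)$ on $\C\times\C$ for which
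$$
\|F\|_{X_\tau}=\sup_{z\in\C}\|F(z,\cdot)\|_\tau<\infty.
$$
Set $r=2p/(2p-1)$, and observe that $1<r<2$ because $p>1$. For $\alpha,\beta\in L^r(\C)$ and $q\in L^p(\Omega)$, define $T=T(\alpha,\beta,q)$ by
\begin{equation}\label{T_def}
TF(z,a)=\iint\alpha(z-\zeta)\beta(\zeta-w)q(w)\,
\overline{E(\zeta,a)}E(w,a)F(w,a)\dA(\zeta)\dA(w).
\end{equation}
Since $2/r+1/p=2$, the inequalities of Young and H\"older give, for every $z$,
\begin{equation}\label{young}
\iint|\alpha(z-\zeta)\beta(\zeta-w)q(w)|\dA(\zeta)\dA(w)
\leq\|\alpha\|_{L^r}\|\beta\|_{L^r}\|q\|_{L^p}.
\end{equation}
Thus \eqref{T_def} converges absolutely at every point, and $T$ is a bounded operator on the bounded Borel functions with the supremum norm. We write $\|T\|$ for its operator norm on $X_\tau$.

\begin{proposition}\label{prop_fundamental}
For all $\alpha,\beta\in L^r(\C)$ and $q\in L^p(\Omega)$,
$$
\|T(\alpha,\beta,q)\|\longrightarrow0\qquad\text{as }\tau\longrightarrow\infty.
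$$
\end{proposition}

\begin{proof}
The difference $\phi(w-a)-\phi(\zeta-a)$ is affine in $a$. Therefore $\overline{E(\zeta,\cdot)}E(w,\cdot)$ has the form \eqref{chirp} with $t=0$. Lemma~\ref{lem_norm}(i)--(iii) and \eqref{young} give
\begin{equation}\label{rough}
\|T(\alpha,\beta,q)\|\leq\sup_\C\big(|\alpha|*|\beta|*|q|\big)
\leq\|\alpha\|_{L^r}\|\beta\|_{L^r}\|q\|_{L^p}.
\end{equation}

Next let $\alpha_0,\beta_0\in C_c^\infty(\C)$, and put $f_{z,w}(\zeta)=\alpha_0(z-\zeta)\beta_0(\zeta-w)$. The Fourier transform of this product is a convolution, so
$$
\|\widehat{f_{z,w}}\|_{L^1}\leq\|\widehat{\alpha_0}\|_{L^1}\|\widehat{\beta_0}\|_{L^1}
\qquad\text{for all }z,w.
$$
Evaluating the $\zeta$-integral in \eqref{T_def} by \eqref{fresnel} with $t=-\tau$, we find that $T(\alpha_0,\beta_0,q)F(z,a)$ equals
$$
\frac{2\pi}{\tau}\iint\widehat{f_{z,w}}(\xi)\,q(w)\,
e^{\ii(\tau\phi(w-a)+\xi\cdot a+\phi(\xi)/\tau)}F(w,a)\dA(\xi)\dA(w).
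$$
As a function of $a$, the exponential has the form \eqref{chirp} with $t=\tau$. A second application of Lemma~\ref{lem_norm}(i)--(iii) gives
\begin{equation}\label{smooth}
\|T(\alpha_0,\beta_0,q)\|\leq\frac{2\pi}{\tau}\|\widehat{\alpha_0}\|_{L^1}\|\widehat{\beta_0}\|_{L^1}\|q\|_{L^1}.
\end{equation}

Finally, write
$$
T(\alpha,\beta,q)=T(\alpha-\alpha_0,\beta,q)+T(\alpha_0,\beta-\beta_0,q)+T(\alpha_0,\beta_0,q).
$$
Using \eqref{rough} for the first two terms and \eqref{smooth} for the third, we obtain
$$
\limsup_{\tau\to\infty}\|T(\alpha,\beta,q)\|
\leq\big(\|\alpha-\alpha_0\|_{L^r}\|\beta\|_{L^r}+\|\alpha_0\|_{L^r}\|\beta-\beta_0\|_{L^r}\big)\|q\|_{L^p}.
$$
The right side can be made arbitrarily small, since $C_c^\infty(\C)$ is dense in $L^r(\C)$.
\end{proof}

\section{Complex geometric optics solutions}\label{sec_cgo}

We now solve Bukhgeim's integral equation \cite{B08} in $X_\tau$. Set
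$$
\Phi(z,a)=\frac\tau4(z-a)^2,\qquad\text{so that}\qquad E=e^{\Phi-\overline\Phi}.
$$

\begin{proposition}\label{prop_cgo}
Let $q_1,q_2\in L^p(\Omega)$. For all large $\tau$ there are $m_1,m_2\in X_\tau$ such that, for every $a\in\C$, the functions
$$
u_1=e^{\Phi(\cdot,a)}m_1(\cdot,a),\qquad u_2=e^{-\overline{\Phi(\cdot,a)}}m_2(\cdot,a)
$$
belong to $H^1(\Omega)$ and satisfy $\Delta u_j=q_ju_j$ in $\mathcal D'(\Omega)$. Moreover,
\begin{equation}\label{m_limit}
\|m_j-1\|_{X_\tau}\longrightarrow0\qquad\text{as }\tau\longrightarrow\infty.
\end{equation}
\end{proposition}

\begin{proof}
Let $B\supset\overline\Omega$ be an open disk and let $d$ be its diameter. Since $r<2$, the truncated Cauchy kernels
\begin{equation}\label{kernels}
\alpha(z)=\frac{\mathbf 1_{\{|z|<2d\}}}{2\pi z},\qquad
\beta(z)=\frac{\mathbf 1_{\{|z|<d\}}}{2\pi\overline z}
\end{equation}
belong to $L^r(\C)$. By Proposition~\ref{prop_fundamental}, the norms of
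$$
T_1=T(\alpha,\beta,q_1),\qquad T_2=T(\overline\alpha,\overline\beta,q_2)
$$
tend to zero. Once they are less than $1$, the series $m_j=\sum_{n\geq0}T_j^n1$ converges uniformly on $\C\times\C$, and $m_j=1+T_jm_j$. Lemma~\ref{lem_norm}(iii) gives $\|m_j-1\|_{X_\tau}\leq\|T_j\|/(1-\|T_j\|)$, which proves \eqref{m_limit}.

Now fix $a$ and omit it from the notation. By Fubini's theorem,
$$
m_1=1+\alpha*(\overline Ev_1),\qquad\text{where } v_1=\beta*(Eq_1m_1).
$$
The function $v_1$ is integrable and vanishes outside the $d$-neighbourhood of $\Omega$. The truncations in \eqref{kernels} therefore do not affect either convolution at points of $B$. It follows that $2\bpartial m_1=\overline Ev_1$ and $2\partial v_1=Eq_1m_1$ in $\mathcal D'(B)$. As $\Phi$ is holomorphic,
$$
2\bpartial u_1=e^{\overline\Phi}v_1,\qquad
\Delta u_1=2e^{\overline\Phi}\partial v_1=q_1u_1\qquad\text{in }\mathcal D'(B).
$$
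Likewise $v_2=\overline\beta*(Eq_2m_2)$ satisfies $2\partial m_2=\overline Ev_2$ and $2\bpartial v_2=Eq_2m_2$ in $\mathcal D'(B)$, whence
$$
2\partial u_2=e^{-\Phi}v_2,\qquad
\Delta u_2=2e^{-\Phi}\bpartial v_2=q_2u_2\qquad\text{in }\mathcal D'(B).
$$

Finally, $u_j$ is bounded on $B$, so $\Delta u_j\in L^p(B)\subset H^{-1}(B)$ by the Sobolev embedding. Subtracting from $u_j$ the element of $H^1_0(B)$ with the same Laplacian leaves a harmonic function, which is smooth in $B$ by Weyl's lemma. Thus $u_j\in H^1(\Omega)$.
\end{proof}

\section{Proof of Theorem~\ref{main_thm}}\label{sec_proof}

\begin{proof}[Proof of Theorem~\ref{main_thm}]
Let $Q=q_1-q_2$. For large $\tau$, Lemma~\ref{lem_aless} and Proposition~\ref{prop_cgo} give
\begin{equation}\label{orthogonality}
\int_\Omega Q(z)E(z,a)m_1(z,a)m_2(z,a)\dA(z)=0\qquad\text{for all }a\in\C.
\end{equation}
Fix $\psi\in C_c^\infty(\C)$. Since $\phi$ is even, \eqref{fresnel} shows that
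$$
\psi_\tau(z):=\frac\tau{2\pi}\int E(z,a)\psi(a)\dA(a)
=\int e^{\ii\xi\cdot z-\ii\phi(\xi)/\tau}\,\widehat\psi(\xi)\dA(\xi).
$$
By dominated convergence, $\psi_\tau\to\psi$ uniformly as $\tau\to\infty$.

Multiply \eqref{orthogonality} by $\tau\psi(a)/(2\pi)$ and integrate in $a$. The amplitudes are bounded, so the order of integration may be reversed. Writing $m_1m_2=1+(m_1m_2-1)$ and applying Lemma~\ref{lem_norm}(iv) to the second term for each $z$, we get
$$
\left|\int_\Omega Q\psi_\tau\dA\right|
\leq\|Q\|_{L^1}\|\widehat\psi\|_{L^1}\|m_1m_2-1\|_{X_\tau}.
$$
The right side tends to zero by \eqref{m_limit} and Lemma~\ref{lem_norm}(i). Hence $\int_\Omega Q\psi\dA=0$ for every test function $\psi$, and $q_1=q_2$ almost everywhere.
\end{proof}

\begin{remark}\label{rem_kato}
The same proof gives an endpoint result. Put $\kappa(z)=1+\log^+(1/|z|)$ and $\|q\|_K=\sup_\C(\kappa*|q|)$. A function $q\in L^1(\Omega)$ is in the \emph{Kato class} if
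$$
\lim_{\delta\to0}\ \sup_{z\in\C}\int_{|z-w|<\delta}\kappa(z-w)|q(w)|\dA(w)=0.
$$
This class contains $L\log L(\Omega)$, because $s\log t\leq s\log^+s+t\log t$ for $s\geq0$ and $t\geq1$. For $q$ in the Kato class, splitting the integral at $|z-w|=\delta$ shows that the truncations $q^N=q\mathbf 1_{\{|q|\leq N\}}$ satisfy $\|q-q^N\|_K\to0$. To see that Theorem~\ref{main_thm} holds for such potentials, we check the two ways in which $p>1$ was used.

The first was to show that $\|T_j\|\to0$. The kernels \eqref{kernels} satisfy $|\alpha|*|\beta|\leq C\kappa$. Applying Proposition~\ref{prop_fundamental} to $q_j^N$ and the first inequality in \eqref{rough} to $q_j-q_j^N$ gives $\limsup_{\tau\to\infty}\|T_j\|\leq C\|q_j-q_j^N\|_K$ for every $N$, as required.

The second was through the Sobolev embedding. The kernel of $(1-\Delta)^{-1}$ on $\C$ is bounded by $C\kappa$. By Schur's test, $|q|^{1/2}(1-\Delta)^{-1}|q|^{1/2}$ has norm at most $C\|q\|_K$ on $L^2(\C)$, or equivalently
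$$
\int|q||w|^2\dA\leq C\|q\|_K\|w\|_{H^1(\C)}^2.
$$
Since $\Omega$ is an extension domain, multiplication by $q$ from $H^1(\Omega)$ to its dual is the norm limit of multiplication by $q^N$, and is therefore compact. So $\Lambda_q$ is defined as before and Lemma~\ref{lem_aless} holds. The last display and the Cauchy--Schwarz inequality also give $qu\in H^{-1}(B)$ for bounded $u$, which is what the end of the proof of Proposition~\ref{prop_cgo} requires.
\end{remark}

\end{document}
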